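# When is the fluid equilibrium the steady state of a many-server queue with abandonment?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fluid model of the G/GI/N+GI queue converges to equilibrium, at every load, for every nonlattice service law with finite mean. The nonlattice condition cannot be weakened. The stationary distributions of the stochastic systems concentrate at the equilibrium. Both results hold for multiclass priority systems with class-dependent laws, so the cμ/θ rule is asymptotically optimal for general service times. We also extend the O(1) accuracy of the overloaded fluid approximation to general service times. For multiclass first-come-first-served systems the picture is different: we construct a two-class example whose stationary waiting time has asymptotically no mass at the unique fluid equilibrium.

## 1. Introduction

Jennings and Puha [6] found the fluid limit and the invariant states of an overloaded multiclass first-come-first-served (FCFS) queue with one server and general abandonment. Following Whitt [16], such invariant states are used to predict the steady state of large service systems. Fluid limits on bounded time intervals [6, 7, 18] do not justify this use, since one must also know that the system settles at the invariant state. With one server, the fluid workload solves a scalar ODE. With many servers and general service times, the dynamics are infinite-dimensional and the question has remained open.

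**Best previous results.**

- Convergence of stationary distributions was stated in [8] for one class and in [3] for priority systems. Atar, Kang, Kaspi and Ramanan [2] pointed out a gap in both proofs.
- The paper [2] proves convergence in the underloaded case. In the overloaded case it assumes that the service hazard rate is nonincreasing, or bounded away from zero and infinity. Its results at critical load are partial. For priority systems it needs exponential patience and one common service law with hazard rate bounded away from zero and infinity.
- Long and Zhang [11] treat service laws with a concave or convex renewal function (see the account in [2]). Their arXiv preprint states a general result, but its proof passes from convergence of time averages to pointwise convergence without justification.
- Bassamboo and Randhawa [4] prove O(1) accuracy in overload for exponential service.

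The authors of [2] ask for the full class of service laws for which convergence holds, for a treatment of critical load, and for class-dependent service laws and the resulting optimality of the cμ/θ rule of [1].

**What is new.** Theorems 1 and 2 and Corollary 3 answer these questions. Theorem 4 extends [4] to general service times. Theorem 5 shows that the fluid prediction can fail for the many-server version of the model of [6].

The key observation is that the recent shortfall of admissions into service is subharmonic for the random walk whose steps are service times. It also vanishes whenever the queue is empty. A maximum principle then replaces all assumptions on hazard rates.

## 2. Model and results

There are $N$ servers and classes $j=1,\dots,J$. The class $j$ arrival count $A_j^N$ satisfies, for some $\lambda_j>0$ and every $h>0$,
$$\sup_{t\ge0}\ \mathbb E\left|N^{-1}A_j^N(t,t+h]-\lambda_jh\right|\longrightarrow0. \tag{A}$$
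This holds for renewal processes of rate $\lambda_j$ sped up by the factor $N$.

Each class $j$ customer has a patience time $\tau$ with law $F_j$ and a service time $S$ with law $G_j$. These times are independent of each other and of the arrivals. Write $\bar F=1-F$. Our standing assumption is:

> $F_j$ and $G_j$ are laws on $(0,\infty)$ with finite means, and $G_j$ is nonlattice, that is, not supported on any $\ell\mathbb Z$.

Let $m_j$ be the mean of $G_j$. A customer's *deadline* is her arrival time plus $\tau$. She abandons unless she is *admitted* to service before it.

Service is nonidling and nonpreemptive, and lower indices have priority. The order within a class is arbitrary, but the scheduler does not see the service times of waiting customers. Thus the service times of the class $j$ customers admitted after any fixed time, listed in order of admission, are i.i.d. with law $G_j$. At any instant, admissions are processed after all other events. Finitely many customers may be present initially. The case $J=1$ is the G/GI/N+GI queue.

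Let $NQ_j(t)$ and $NB_j(t)$ be the numbers of class $j$ customers waiting and in service. Let $NK_j(s,t]$ be the number admitted in $(s,t]$. The *offered wait* $V_j(t)$ is the wait of an infinitely patient class $j$ customer arriving at time $t$.

**The equilibrium.** Define
$$\beta_1=1,\qquad \kappa_j=\min(\lambda_j,\beta_j/m_j),\qquad \beta_{j+1}=\beta_j-m_j\kappa_j,\qquad q_j(x)=\lambda_j\int_0^x\bar F_j(y)\,dy,$$
$$w_j^-=\inf\{x\ge0:\lambda_j\bar F_j(x)\le\kappa_j\},\qquad w_j^+=\inf\{x\ge0:\lambda_j\bar F_j(x)<\kappa_j\},$$
with $\inf\emptyset=\infty$. Put $I_j=\{0\}$ if $\sum_{i\le j}\lambda_im_i<1$, and $I_j=[q_j(w_j^-),q_j(w_j^+)]$ otherwise. This is the set of equilibrium queue lengths. It is a single point unless $\lambda_j\bar F_j$ has a flat piece at the level $\kappa_j$. The distance from equilibrium is
$$\Delta(t)=\sum_j\sup_{0\le x\le1}\Big(|K_j(t,t+x]-\kappa_jx|+|B_j(t+x)-m_j\kappa_j|+\operatorname{dist}(Q_j(t+x),I_j)\Big),$$
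where the last term is included only for classes served in FCFS order.

**Fluid solutions.** A *fluid solution* consists of measures $K_j$ on $(0,\infty)$ and functions $B_j,Q_j\ge0$ with the following properties. All classes count as FCFS here.

- **(F1)** $\sum_iB_i(t)\le1$, with equality whenever some $Q_j(t)>0$. Also $K_i(\{t:Q_j(t)>0\})=0$ for $i>j$.
- **(F2)** $B_j(t)=B_j^0(t)+\int_{(0,t]}\bar G_j(t-u)K_j(du)$, where $B_j^0(t)\to0$.
- **(F3)** $Q_j(t)=Q_j(0)+\lambda_jt-K_j(0,t]-\int_0^tr_j$. For some integrable $z_j\ge0$ we have $0\le r_j\le\lambda_j+z_j$ and $Q_j(t)\le q_j(\infty)+\int_t^\infty z_j$.
- **(F4)** For a.e. $t$ and all $x\in[0,t]$: $r_j(t)\ge\lambda_jF_j(x)$ if $Q_j(t)>q_j(x)$, and $r_j(t)\le\lambda_jF_j(x)$ if $Q_j(t)<q_j(x)$.

Solutions of the single-class and multiclass fluid equations in [2, 7] have these properties. There $B_j^0$ is the initial mass still in service, $r_j$ is the abandonment rate, and $z_j$ is the rate at which initial deadlines expire. Property (F4) holds because the queue consists of the youngest unexpired mass. The part of that mass with age at most $x$ totals $q_j(x)$ and expires at rate $\lambda_jF_j(x)$.

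**Theorem 1.** *Every fluid solution satisfies $\Delta(t)\to0$ as $t\to\infty$.*

It follows that the age measure of class $j$ mass in service converges weakly to $\kappa_j\bar G_j(x)\,dx$.

The theorem fails for every lattice service law. Take one class with $\lambda m>1$, exponential patience of rate $\theta$, and $G$ supported on $\ell\mathbb Z$. Let $k$ be any $\ell$-periodic function with mean $1/m$ and values in $(0,\lambda)$. Then $\int_0^\infty k(t-x)\bar G(x)\,dx=1$ for all $t$. So $K(dt)=k(t)\,dt$, $B\equiv1$ and $Q'=\lambda-k-\theta Q$ define a fluid solution. For deterministic service this periodicity was studied in [10].

**Theorem 2.** *(a) Let $t_N\to\infty$ at any rate. Suppose that the number of initial customers still present at time $t_N/2$ is $o(N)$ in probability. Then $\Delta^N(t_N)\to0$ in probability. If class $j$ is FCFS and $I_j=\{q_j(w)\}$ with $\bar F_j(w)>0$, then also $V_j^N(t_N)\to w$ in probability. Both conclusions hold for any sequence of stationary systems.*

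*(b) Suppose that the arrivals are Poisson with rates $N\lambda_j$ and the system starts empty. For every $\varepsilon>0$ there are $t_0,C,c>0$ such that*
$$\mathbb P(\Delta^N(t)>\varepsilon)\le Ce^{-cN}\qquad\text{for all }N\text{ and all }t\ge t_0.$$

Now charge $p_j\ge0$ per class $j$ abandonment, which is the cost in Ward's problem [15]. If class $j$ has exponential patience of rate $\theta_j$, we may also charge $c_j\ge0$ per unit of waiting time. Put $\gamma_j=p_j+c_j/\theta_j$, or $\gamma_j=p_j$ if there is no waiting cost. Let $\mathcal J^N(T)$ be the expected cost on $[0,T]$, starting empty, divided by $NT$.

**Corollary 3.** *Consider nonpreemptive policies, possibly idling, that do not see patience or service times in advance. Number the classes so that $\gamma_j/m_j$ is nonincreasing, and put $\mathcal J^*=\sum_j\gamma_j(\lambda_j-\kappa_j)$. Every sequence of policies has $\liminf_N\liminf_T\mathcal J^N(T)\ge\mathcal J^*$. Static priority has $\lim_N\limsup_T\mathcal J^N(T)=\mathcal J^*$.*

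With Poisson arrivals, the system is empty whenever the infinite-server queue with sojourn times $\tau+S$ is empty. The FCFS systems below are therefore regenerative and have a unique stationary regime.

**Theorem 4.** *Consider the stationary FCFS M/GI/N+GI queue with arrival rate $N\lambda$ and $\lambda m>1$.*

*(a) The abandonment probability is $1-1/(\lambda m)+O(e^{-cN})$ for some $c>0$.*

*(b) Suppose that $G$ has a density and finite variance. Suppose that $\lambda m\bar F(w)=1$, and that $F$ is $C^2$ near $w$ with $F'(w)>0$. Then the mean number of waiting customers is $Nq(w)+O(1)$.*

Finally, suppose that all classes share one FCFS queue, as in [6]. The fluid equilibrium wait $w^*$ then solves
$$\sum_j\lambda_jm_j\bar F_j(w^*)=1. \tag{1}$$
This is the steady-state approximation used for dependent service and patience times in [5, 17]; see also [12]. For Poisson arrivals and a common service law, merging the classes and applying Theorem 2 justifies it. In general it is wrong.

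**Theorem 5.** *There is an overloaded two-class FCFS system with Poisson arrivals of rates $N\lambda_j$, smooth patience laws with bounded support, and exponential and Erlang-3 service laws, for which (1) has a unique solution $w^*$ but the stationary offered wait $V^N$ satisfies*
$$\lim_{\varepsilon\downarrow0}\ \limsup_{N\to\infty}\ \mathbb P(|V^N-w^*|\le\varepsilon)=0.$$

## 3. A deterministic stability theorem

An *$(L,\delta)$-path* consists of measures $K_j$ on $(-2L,2L]$, extended by zero, and Borel functions $B_j,Q_j\ge0$ on $[-2L,2L]$. For $-2L\le s\le t\le2L$ we require:

- **(H1)** Property (F1) holds.
- **(H2)** If $|t|\le L$, then $|B_j(t)-\hat B_j(t)|\le\delta$, where
$$\hat B_j(t)=\int_{u\le t}\bar G_j(t-u)K_j(du)=\int K_j(t-x,t]\,G_j(dx).$$
- **(H3)** $Q_j(t)\le q_j(\infty)+\delta$, and
$$\max\{Q_j(s),q_j(t-s)\}-\delta\le K_j(s,t]+Q_j(t)\le Q_j(s)+\lambda_j(t-s)+\delta.$$
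- **(H4)** For each FCFS class and $x\in[0,L]$, the quantity
$$K_j(s,t]+Q_j(t)-Q_j(s)-\lambda_j\bar F_j(x)(t-s)$$
is at most $\delta$ if $Q_j>q_j(x)+\delta$ on $[s,t]$. It is at least $-\delta$ if $Q_j<q_j(x)-\delta$ on $[s,t]$.

**Proposition 6.** *For every $\varepsilon>0$ there are $\delta>0$ and $L_0$ such that every $(L,\delta)$-path with $L\ge L_0$ has $\Delta(0)\le\varepsilon$.*

We use a maximum principle of Choquet–Deny type. Write $(f*G)(t)=\int f(t-x)\,G(dx)$.

**Lemma 7.** *Let $G$ be a nonlattice law on $(0,\infty)$ with finite mean $m$, and let $t_0\le\infty$. Let $f$ be bounded and Borel on $(-\infty,t_0)$, with $f\le f*G$. Suppose that $f\le c$ on intervals $[e_k,e_k+\eta]$, where $\eta>0$ and $e_k\to-\infty$. Then $f\le c$ on $(-\infty,t_0)$.*

*Proof.* Let $X_n=t-S_1-\dots-S_n$, with $S_i$ i.i.d. of law $G$. By Blackwell's renewal theorem, the expected number of visits to an interval of length $\eta$ tends to $\eta/m$ as the interval moves to $-\infty$. Given one visit, the expected number of visits is at most $\sum_{n\ge0}G^{*n}[0,\eta]<\infty$. So there is $p>0$ such that, from any starting point, every sufficiently remote interval is hit with probability at least $p$.

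The walk passes each interval in finite time. Repeated trials therefore show that it hits $\bigcup_k[e_k,e_k+\eta]$ almost surely. Stopping the bounded submartingale $f(X_n)$ at the hitting time gives $f(t)\le c$. ∎

*Proof of Proposition 6.* Take $(L_n,\delta_n)$-paths with $L_n\to\infty$ and $\delta_n\downarrow0$. It suffices to show that $\Delta^n(0)\to0$ along a subsequence.

By (H3), $K_j^n(s,t]\le q_j(\infty)+\lambda_j(t-s)+2\delta_n$. We may thus assume that $K_j^n\to K_j$ vaguely on $\mathbb R$. By (H2) and dominated convergence,
$$B_j^n(t)\to\int K_j(t-x,t]\,G_j(dx)\quad\text{for a.e. }t. \tag{2}$$
If $K_j$ is a constant multiple of Lebesgue measure on $(-\infty,t_0)$, then both $K_j^n(s,t]$ and $B_j^n(t)$ converge locally uniformly there.

We prove by induction on $j$ that $K_j=\kappa_j\,\mathrm{Leb}$. Assume this for all $i<j$, and drop the index $j$. By (H1), the limit in (2) is at most $\beta$.

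**Step 1: the shortfall is subharmonic.** Fix $h>0$ and $0\le a\le\lambda\bar F(h)$. Define
$$U_n(t)=\sup_{t-h\le s\le t}\big(a(t-s)-K^n(s,t]\big),\qquad U=\limsup_nU_n.$$
Then $0\le U_n\le ah$, and $U_n(t+y)\le U_n(t)+ay$ for $y\ge0$. In particular $U_n$ is Borel. Since $q(y)\ge ay$ for $y\le h$, (H3) gives
$$Q^n(t)=0\ \Longrightarrow\ U_n(t)\le\delta_n. \tag{3}$$

We claim that
$$U\le U*G\quad\text{on }\mathbb R. \tag{4}$$
Fix $t$ and $s\in[t-h,t]$. The errors $o(1)$ below are uniform in $s$. By (3), we need only consider $n$ with $Q^n(t)>0$.

Choose $\sigma\in[s,t]$ as follows. If $Q^n$ has no zero in $(s,t]$, take $\sigma=s$. Otherwise take a zero at, or just below, the supremum of those zeros. By (H1) we can arrange that $K_i^n(\sigma,t]\le\delta_n$ for all $i>j$. In both cases, (3) gives
$$K^n(s,\sigma]\ge a(\sigma-s)-\delta_n. \tag{5}$$

For each class $i$ we have the identity
$$\hat B_i^n(t)-\hat B_i^n(\sigma)=K_i^n(\sigma,t]-\int K_i^n(\sigma-x,t-x]\,G_i(dx). \tag{6}$$
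Hence $B_i^n(t)\le B_i^n(\sigma)+o(1)$ for $i>j$. The same holds for $i<j$ by the induction hypothesis. Since $\sum_iB_i^n(t)=1\ge\sum_iB_i^n(\sigma)$, it follows that $B_j^n(t)\ge B_j^n(\sigma)-o(1)$. Now (6) for class $j$ yields
$$K^n(\sigma,t]\ge\int K^n(\sigma-x,t-x]\,G(dx)-o(1)\ge a(t-\sigma)-(U_n*G)(t)-o(1).$$
Adding (5) and taking the supremum over $s$ gives $U_n(t)\le(U_n*G)(t)+o(1)$. The reverse Fatou lemma proves (4).

**Step 2: a dichotomy.** Let $E_n$ be the zero set of $Q^n$. Distance functions are 1-Lipschitz, so along a subsequence $\operatorname{dist}(t,E_n)$ converges in $[0,\infty]$ for every $t$. Let $E$ be the set where the limit is zero. A compact set disjoint from $E$ is disjoint from $E_n$ for large $n$.

*Case I: $E$ is unbounded below.* Take $a=\lambda\bar F(h)$. For $e\in E$ choose $e_n\in E_n$ with $e_n\to e$. By (3), $U(t)\le a(t-e)$ for $t>e$. Lemma 7, applied to the intervals $[e+\eta,e+2\eta]$, gives $U\le2a\eta$ for every $\eta>0$. So $U\equiv0$ and $K\ge a\,\mathrm{Leb}$. Letting $h\downarrow0$ gives $K\ge\lambda\,\mathrm{Leb}$.

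On the other hand, (H3) gives, for $t>e$,
$$K^n(e_n,t]+Q^n(t)\le\lambda(t-e_n)+\delta_n.$$
Since $e$ can be arbitrarily negative, $K=\lambda\,\mathrm{Leb}$ and $Q^n(t)\to0$ for all $t$. By (2), $\lambda m\le\beta$, so $\kappa=\lambda$.

*Case II: $E\cap(-\infty,t_0)=\emptyset$ for some finite $t_0$.* By (H1), $K_i$ vanishes on $(-\infty,t_0)$ for $i>j$, and $\sum_iB_i^n\to1$ there. So (2) gives
$$\int_{u\le t}\bar G(t-u)\,K(du)=\beta\quad\text{for a.e. }t<t_0.$$
Let $\varphi$ be continuous with support in $[0,1]$, and put $f(t)=\int\varphi(t-u)K(du)$. This function is bounded and uniformly continuous. Convolving the last display with $\varphi$ gives
$$\int\Big(\int_{t-x}^tf\Big)G(dx)=\beta\int\varphi\qquad(t<t_0).$$
Differentiating in $t$ gives $f=f*G$ on $(-\infty,t_0)$. Lemma 7, applied to $f$ and $-f$, shows that
$$\limsup_{s\to-\infty}f(s)\le f(t)\le\liminf_{s\to-\infty}f(s)\qquad(t<t_0).$$
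So $f$ is constant there, equal to $(\beta/m)\int\varphi$. Hence $K=(\beta/m)\,\mathrm{Leb}$ on $(-\infty,t_0)$. The bound on $K^n(s,t]$ over long intervals forces $\beta/m\le\lambda$, so $\kappa=\beta/m$.

Now take $a=\min(\kappa,\lambda\bar F(h))$. Then $U=0$ on $(-\infty,t_0)$, so $U\equiv0$ by Lemma 7. Letting $h\downarrow0$ gives $K\ge\kappa\,\mathrm{Leb}$ on $\mathbb R$. The limit in (2) is at most $\beta=m\kappa$, so $K=\kappa\,\mathrm{Leb}$. This completes the induction.

**Step 3: queue lengths.** By (H3), we now have $|Q^n(t)-Q^n(s)|\le\lambda|t-s|+o(1)$ uniformly on compact sets. Along a subsequence, $Q^n$ converges locally uniformly to a Lipschitz function $Q:\mathbb R\to[0,q(\infty)]$. If $\sum_{i\le j}\lambda_im_i<1$, then $\beta/m>\lambda$. Case II is then impossible, so $Q\equiv0$.

Suppose that the class is FCFS, and let $x>w^+$. By (H4), $Q$ has slope at most $\lambda\bar F(x)-\kappa<0$ wherever $Q>q(x)$. If $Q(t)>q(x)$ for some $t$, then $Q$ would be unbounded backward in time. So $Q\le q(w^+)$, a bound that is immediate if $w^+=\infty$. The symmetric argument with $x<w^-$ gives $Q\ge q(w^-)$. Thus $\Delta^n(0)\to0$. ∎

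## 4. Proofs of Theorems 1 and 2

Fix $\varepsilon$, and take $\delta,L_0$ from Proposition 6. We verify (H1)–(H4) on the window $[t-2L,t+2L]$, with the time origin moved to $t$.

*Proof of Theorem 1.* Let $t\ge6L$. Properties (H1) and (H4) follow from (F1), (F3) and (F4).

For large $t$, (F3) gives all of (H3) except the bound $y(u)\ge q(u-s)$, where $y(u)=K(s,u]+Q(u)$. The function $y$ is absolutely continuous, and $y(s)\ge0$. Wherever $y(u)<q(u-s)$ we also have $Q(u)<q(u-s)$. There (F4) gives $y'(u)\ge\lambda\bar F(u-s)=q'(u-s)$ a.e. The bound follows.

Finally, $K(v,v+1]$ is bounded in $v$ by (F3). So the error in (H2) is at most $\sup_{u\ge t-L}|B^0(u)|+C\int_{L-1}^\infty\bar G$. Choose $L$ large and then $t$ large. ∎

*Proof of Theorem 2.* Property (H1) holds on every sample path. Fix a class and drop its index. Let $NZ$ be the number of initial customers present at time $t-2L$.

**Step 1: arrivals and deadlines.** Mark each noninitial customer by her arrival time and patience $(a,\tau)$. Consider the sets
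$$D=\{(a,\tau):a\in J_1,\ \tau\in J_2,\ a+\tau\in J_3\},$$
where the $J_i$ are intervals, $J_1\subset(-\infty,t+2L]$ and $J_3\subset[t-2L,\infty)$. Put
$$\xi=\sup_D\left|N^{-1}\#\{\text{marks in }D\}-\lambda(\mathrm{Leb}\otimes F)(D)\right|.$$

Split each $D$ at $a=t-M$, where $2L<M\le t$. By (A), the part with $a\le t-M$ contributes at most $C\,\mathbb E(1+\tau+2L-M)^+$ to $\mathbb E\xi$. This is small for large $M$.

For the other part, condition on the arrival times. The sets form a Vapnik–Chervonenkis (VC) class. So, when there are $O(N)$ arrivals, the VC inequality keeps all normalized counts within any fixed tolerance of their conditional means, except with probability $Ce^{-cN}$. These means are integrals against $A^N/N$ of functions with uniformly bounded variation. By (A) and monotonicity, they converge uniformly, in probability, to the corresponding integrals against $\lambda\,\mathrm{Leb}$.

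**Step 2: (H3) and (H4) hold with error $2\xi+Z$.** For $s\le u$ in the window and $x\in[0,\infty]$, the following normalized counts are within $\xi$ of the stated values:

- arrivals in $(s,u]$: $\lambda(u-s)$;
- arrivals in $(u-x,u]$, or in $[u-x,u]$, with deadline after $u$: $q(x)$;
- customers with deadline in $(s,u]$ and patience at most $x$: $\lambda F(x)(u-s)$.

The second count with $x=\infty$ bounds $Q(u)-Z$ from above. With $x=u-s$ it bounds $K(s,u]+Q(u)$ from below. Moreover, $K(s,u]+Q(u)-Q(s)$ equals normalized arrivals minus abandonments in $(s,u]$. The first and third counts then give the rest of (H3).

Under FCFS, the second count gives two implications.

(i) If $Q(v)>q(x)+\xi$, then an initial customer or one who arrived before $v-x$ is waiting at time $v$. So nobody who arrived in $[v-x,v]$ has been admitted.

(ii) If $Q(v)<q(x)-\xi$, then someone who arrived after $v-x$ has been admitted by time $v$. So everyone waiting has age at most $x$.

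If (i) applies throughout $[s,u]$, then every customer in the third count abandons. If (ii) applies throughout $[s,u]$, then only those customers can abandon in $(s,u]$. This proves (H4).

**Step 3: service.** For i.i.d. $S_i$ with law $G$ and any $\eta>0$,
$$\mathbb P\Big(\sup_{y_1\ge\dots\ge y_n}\Big|\sum_{i\le n}\big(\mathbf 1\{S_i\le y_i\}-G(y_i)\big)\Big|>\eta n\Big)\le Ce^{-cn}. \tag{7}$$
To see this, split the indices into $k$ nearly equal consecutive blocks. By the Dvoretzky–Kiefer–Wolfowitz inequality, each block's empirical distribution function is within $1/k$ of $G$, except with exponentially small probability. Within each block, bound $y_i$ by its first and last values. The resulting differences of $G$ sum to at most one over the blocks. The total error is at most $2n/k+1$, which proves (7).

Let $\sigma_1\le\sigma_2\le\cdots$ be the admission times in $(t-2L,t+2L]$. When (H3) holds, there are $O(N)$ of them. Apply (7) with $y_i=u-\sigma_i$, padding the sequence with $-\infty$. It shows that the normalized number of these customers in service is close to $\hat B(u)$, uniformly in $u$.

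Any other noninitial customer in service at a time in $[t-L,t+L]$ has $S>L$ and $a\le t-2L<a+\tau+S$. The expected number of such customers is at most
$$CN\,\mathbb E\big[(1+\tau+S)\mathbf 1\{S>L\}\big],$$
which is a small multiple of $N$ for large $L$. This controls the error in (H2).

**Step 4: conclusion.** For (a), choose $L$ large, then $M$ large, and let $N\to\infty$ with $t=t_N$. By Markov's inequality and the steps above, the probability of an $(L,\delta)$-path can be made arbitrarily close to one. Proposition 6 gives $\Delta^N(t_N)\to0$.

Implication (i) gives $V(v-x)>x$, and (ii) gives $V(v-x)\le x$. Taking $v=t_N+x$, with $x$ on either side of $w$, proves the claim about $V$. For stationary systems, choose $t_N$ so large that all initial customers have left by $t_N/2$ with probability at least $1-1/N$.

For (b), $Z=0$. The two counts that we bounded only in mean are now dominated by Poisson variables with mean a small multiple of $N$. Chernoff's bound applies to them and to the arrival process. So every exceptional event has probability at most $Ce^{-cN}$, uniformly in $t\ge M$. ∎

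## 5. Scheduling and accuracy

*Proof of Corollary 3.* Put $k_j=\mathbb EK_j(0,T]/T$. For exponential patience, the expected number of abandonments is $\theta_j$ times the expected total waiting time. Also $\mathbb EQ_j(T)$ is bounded. Hence, as $T\to\infty$ and then $N\to\infty$,
$$\mathcal J^N(T)=\sum_j\gamma_j(\lambda_j-k_j)+o(1),\qquad 0\le k_j\le\lambda_j+o(1).$$
Each customer admitted by time $T$ receives $\min(S,M)$ units of service by time $T+M$. Wald's identity gives $\sum_jk_j\,\mathbb E\min(S_j,M)\le1+M/T$. So limit points of $k$ satisfy $0\le k_j\le\lambda_j$ and $\sum_jm_jk_j\le1$. Under these constraints, the greedy choice $k=\kappa$ maximizes $\sum_j\gamma_jk_j$. This is the lower bound.

Under priority, Theorem 2(a) gives $\mathbb EK_j(t,t+1]\ge\kappa_j-\varepsilon$ for all sufficiently large $t$ and $N$. This is the matching upper bound. ∎

*Proof of Theorem 4.* (a) Letting $t\to\infty$ extends Theorem 2(b) to the stationary system. Since $\lambda m>1$, the set $I_1$ is bounded away from zero. So the probability that any server idles during a given unit interval is $O(e^{-cN})$. By Little's law and the fact that Poisson arrivals see time averages,
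$$\lambda m\,\mathbb E\bar F(V)=\mathbb EB=1-O(e^{-cN}),\qquad \mathbb EQ=\mathbb Eq(V). \tag{8}$$
The first identity proves (a).

(b) We use two standard facts.

- For independent processes $f_i$ that are all nondecreasing, or are all indicators over a fixed VC class, $\mathbb E\sup|\sum_i(f_i-\mathbb Ef_i)|^2\le C\sum_i\mathbb E\sup|f_i|^2$ [13].
- If $G$ has a density and finite variance, its renewal measure gives $(y,y+t]$ the mass $t/m+O(1/y)$, uniformly in $t\le1$ [14].

Define $\xi$ as in Section 4, for the window $[0,1]$, and put
$$\zeta=2\xi+\sup_{0\le s\le t\le1}|K(s,t]-(t-s)/m|.$$
We first show that $\mathbb E\zeta^2=O(1/N)$. The first fact handles $\xi$.

From time $-N$ on, give each server its own i.i.d. sequence of service times. Let $NK'$ be the superposition of the renewal processes that the servers would follow if they never idled. By the proof of (a), $K=K'$ on $(0,1]$ outside an event of probability $O(Ne^{-cN})$. That event is negligible, because $K(0,1]$ and $K'(0,1]$ have bounded fourth moments.

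Given the state at time $-N$, the renewal processes are independent. By the first fact, the supremum distance between $K'(0,\cdot]$ and its conditional mean has mean square $O(1/N)$. By the second fact, a server with residual service time at most $N/2$ contributes $t/m+O(1/N)$ to the mean of $NK'(0,t]$. The other servers contribute $O(1)$ each, and their fraction $\phi$ satisfies
$$\mathbb E\phi^2\le\mathbb E\phi\le\lambda\,\mathbb E(S-N/2)^+=O(1/N).$$
Thus $\mathbb E\zeta^2=O(1/N)$.

Put $y(t)=Q(t)-q(w)$. We claim that, for constants $\gamma,C>0$,
$$|y(1)|\le(1+\gamma)^{-1}|y(0)|+C\zeta. \tag{9}$$
By Step 2 of Section 4, (H3) and (H4) hold on $[0,1]$, for all $x$, with error $2\xi$. So $|y|\le q(\infty)+\zeta$, and the jumps of $Q$ are at most $\zeta$. We may assume $\zeta\le1$.

Suppose $y(1)>0$. Choose $x>w$ with $q(x)=q(w)+\eta y(1)$. Here $\eta\le1/2$ is a fixed constant, small enough that $F'$ is bounded below on $[w,x]$. Then $\lambda\bar F(x)-1/m\le-\gamma y(1)$ for a constant $\gamma>0$. If $Q>q(x)+\zeta$ on $[0,1]$, then (H4) gives $y(1)-y(0)\le-\gamma y(1)+\zeta$. Otherwise, apply (H4) after the last time at which that inequality fails, to get $y(1)\le\eta y(1)+C\zeta$. The case $y(1)<0$ is symmetric, so (9) holds.

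Stationarity and (9) give $\mathbb Ey(0)^2=O(1/N)$. By implications (i) and (ii), for small $r>0$,
$$\mathbb P(|V-w|>r)\le2\,\mathbb P(|y(0)|+\xi\ge cr).$$
Hence $\mathbb E\min\{(V-w)^2,1\}=O(1/N)$. The function $g(x)=q(x)+\lambda\bar F(x)\bar F(w)/F'(w)$ is bounded, is $C^2$ near $w$, and has $g'(w)=0$. So $\mathbb Eg(V)=g(w)+O(1/N)$. With (8), this gives $\mathbb EQ=q(w)+O(1/N)$. ∎

## 6. Proof of Theorem 5

**The example.** Class 0 has exponential service of rate $\mu>1$. Class 1 service consists of three exponential phases of rate one. Write $\Lambda_j=\lambda_j\bar F_j$ and $\Lambda=\Lambda_0+\Lambda_1$.

For $0<\alpha<1/3$, take $\lambda_0=\mu(1-3\alpha)$, and let class 0 patience be smooth and supported in $[2,3]$. Take
$$\Lambda_1(1+x)=\alpha-fx+gx^3\qquad(|x|\le r).$$
Here $f,g>0$, and $r<1/2$ is small enough that this function is positive with negative derivative. Extend $\Lambda_1$ to a smooth nonincreasing function on $[0,\infty)$ that vanishes beyond 3. This determines $\lambda_1$ and $F_1$. The system is overloaded, and $w^*=1$ is the unique solution of (1). The parameters are chosen in Step 2.

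**Step 1: a Markov description.** If all servers are busy at time $t$, let $t-w(t)$ be the arrival time of the customer most recently admitted. Otherwise put $w(t)=0$. For $x>0$, the events $\{V(t-x)\le x\}$ and $\{w(t)<x\}$ agree almost surely. So $V$ and $w$ have the same stationary law.

Reveal the marked Poisson arrivals only up to time $t-w(t)$. Later arrivals have not influenced the servers, and by the strong Markov property they form a fresh Poisson process. This resembles the virtual buffer of [18].

When a server becomes free, the ages of the waiting class $j$ customers thus form a Poisson process on $(0,w)$ with intensity $N\Lambda_j$. The server takes the oldest customer. So $w$ drops by an amount $Y$ with
$$\mathbb P(Y>y)=\exp\Big(-N\int_{w-y}^w\Lambda\Big),\qquad y<w.$$
If $Y<w$, the admitted customer is of class 1 with probability $(\Lambda_1/\Lambda)(w-Y)$.

Let $Nb_i$ be the number of class 1 customers in phase $i$, and put $X^N=(w,b_1,b_2,b_3)$. Together with the number of idle servers, this is a Markov process. While $w>0$, no server is idle, $w$ grows at unit rate between jumps, and the total jump rate is at most $\mu N$.

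Let $\mathcal D=\{|w-1|<r,\ b_i\ge0,\ \sum b_i\le1\}$. On $\mathcal D$, the variable $NY$ is dominated by an exponential variable of rate $\lambda_0$. The drift of $X^N$ there is within $O(1/N)$ of the analytic vector field
$$w'=1-\frac d{\Lambda(w)},\qquad b_1'=\frac{d\,\Lambda_1(w)}{\Lambda(w)}-b_1,\qquad b_2'=b_1-b_2,\qquad b_3'=b_2-b_3, \tag{10}$$
where $d=\mu(1-b_1-b_2-b_3)+b_3$.

Let $\varphi_t$ be the flow of (10), and let $H$ be a compact set with $\varphi_t(H)\subset\mathcal D$ for $0\le t\le T$. The jump rate is $O(N)$, and $N$ times the jump size has a uniformly bounded exponential moment. The exponential martingale inequality and Gronwall's lemma therefore give, for each $\eta>0$,
$$\sup_{x\in H}\ \mathbb P_x\Big(\sup_{t\le T}|X^N(t)-\varphi_t(x)|>\eta\Big)\le Ce^{-cN}. \tag{11}$$

**Step 2: a stable periodic orbit.** The point $e=(1,\alpha,\alpha,\alpha)$ is an equilibrium of (10). With $x=w-1$ and $y_i=b_i-\alpha$, the linearization is
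$$(\lambda_0+\alpha)x'=-fx+\mu(y_1+y_2+y_3)-y_3,$$
$$y_1'=-fx-\alpha x'-y_1,\qquad y_2'=y_1-y_2,\qquad y_3'=y_2-y_3.$$
Its characteristic polynomial is a constant multiple of
$$P(z)=(1-3\alpha)\,z(1+z)^3+(f+\alpha z)(1+z/\mu)(z^2+3z+3).$$
At $\alpha=1/\mu=0$ and $f=8/3$,
$$P(z)=(z^2+3)(z^2+3z+8/3).$$
At the root $z=i\sqrt3$ we find $dz/df=9/(2-18z)$, whose real part is $9/488>0$.

By the implicit function theorem, we can fix small positive $\alpha$ and $1/\mu$, and a value $f_0$ near $8/3$, with the following properties. At $f_0$ there is a simple pair of eigenvalues $z,\bar z=\pm i\omega$ with $\operatorname{Re}z'(f_0)>0$. The other two eigenvalues have negative real part.

Let $u$ and $p$ be right and left eigenvectors for $z$, with $pu=1$, and let $u_w$ be the $w$-coordinate of $u$. The field (10) depends on $w$ only through the value $\Lambda_1(w)$. Let $v$ be its derivative with respect to that value at $e$. The $w$-column of the Jacobian is $-fv$, and the other columns do not depend on $f$. With $\iota=(1,0,0,0)$, it follows that
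$$z'(f)=-(pv)\,u_w,\qquad z\,(p\iota)=-f\,(pv). \tag{12}$$
In particular $u_w\ne0$ and $p\iota\neq0$ for $f$ near $f_0$.

The first Lyapunov coefficient $l_1$ equals $(2\omega)^{-1}\operatorname{Re}\big(p\,D^3(u,u,\bar u)\big)$ plus terms involving only first and second derivatives [9, §5.4]. Here $D^3$ is the third derivative of the field at $e$. The parameter $g$ adds $gx^3v$ to the field, up to terms of order four. By (12),
$$l_1(g)=l_1(0)-\frac{3g}{\omega}\,|u_w|^2\operatorname{Re}z'(f_0).$$
Fix $g$ so large that $l_1(g)<0$, and then fix $r$ as required for all $f$ near $f_0$.

The supercritical Hopf bifurcation theorem and the center manifold reduction [9, §§3.5, 5.1–5.2] now apply. For $f$ slightly above $f_0$, there is an asymptotically stable periodic orbit $\Gamma\subset\mathcal D$. Every trajectory that starts near $e$, off the local stable manifold, stays in $\mathcal D$ and converges to $\Gamma$. Fix such an $f$.

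The stable manifold is tangent to $\{x:px=0\}$, and $p\iota\ne0$. So $e+s\iota$ lies in the open basin of $\Gamma$ for all small $s>0$.

**Step 3: the stationary law avoids $e$.** We compare the probabilities of entering and leaving a neighborhood of $\Gamma$, in the manner of Freidlin and Wentzell. Let $\pi^N$ be the stationary law of $X^N$.

Let $O$ be the closed $\eta$-neighborhood of $\Gamma$, with $\eta$ so small that $O$ lies in the basin. Choose $T_0$ so that $\varphi_{T_0}(O)$ is within $\eta/2$ of $\Gamma$. By (11), there is $c_0>0$ with
$$\mathbb P_x(X^N(T_0)\notin O)\le Ce^{-c_0N}\qquad(x\in O).$$

Choose a small $s<c_0/(2\mu)$. Choose a closed ball $\mathcal B$ around $e$, disjoint from $O$, such that $\mathcal B+s\iota$ lies in the basin. From any $x\in\mathcal B$, with probability at least $e^{-\mu Ns}$, no jump occurs for time $s$. The process is then at $x+s\iota$. By (11), there is a fixed integer $n$ such that, for large $N$,
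$$\mathbb P_x(X^N(nT_0)\in O)\ge\tfrac12e^{-\mu Ns}\qquad(x\in\mathcal B).$$
Stationarity now gives
$$\begin{aligned}\tfrac12e^{-\mu Ns}\,\pi^N(\mathcal B)&\le\mathbb P\big(X^N(0)\notin O,\ X^N(nT_0)\in O\big)\\&=\mathbb P\big(X^N(0)\in O,\ X^N(nT_0)\notin O\big)\le nCe^{-c_0N}.\end{aligned}$$
Hence $\pi^N(\mathcal B)=O(e^{-c_0N/2})$.

**Step 4: no other mass collects at $w=1$.** Suppose that a solution of (10) has $w\equiv1$ on a time interval. On that interval,
$$y_1'=-y_1,\qquad y_2'=y_1-y_2,\qquad y_3'=y_2-y_3,\qquad \mu(y_1+y_2)+(\mu-1)y_3=0.$$
Comparing the coefficients of $t^2e^{-t}$, $te^{-t}$ and $e^{-t}$ in the last identity gives $y\equiv0$. By analyticity, every solution other than $e$ therefore spends zero time on $\{w=1\}$.

Let $Z_\varepsilon$ be the compact set of points of $\mathcal D$ with $|w-1|\le\varepsilon$ that lie outside the interior of $\mathcal B$. Fix $t_1>0$ so that trajectories from $Z_{r/2}$ stay in $\mathcal D$ until time $t_1$. Let $\psi(\varepsilon)$ be the supremum, over trajectories starting in $Z_\varepsilon$, of the time spent in $\{|w-1|\le2\varepsilon\}$ during $[0,t_1]$. Compactness, continuous dependence on initial conditions and the preceding paragraph give $\psi(\varepsilon)\to0$ as $\varepsilon\downarrow0$.

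Apply the strong Markov property at the first entrance into $Z_\varepsilon$, and then (11):
$$t_1\,\pi^N(Z_\varepsilon)=\mathbb E\int_0^{t_1}\mathbf 1\{X^N(t)\in Z_\varepsilon\}\,dt\le\psi(\varepsilon)+o(1).$$
With Step 3, this gives $\limsup_N\mathbb P(|V^N-1|\le\varepsilon)\le\psi(\varepsilon)/t_1$. Letting $\varepsilon\downarrow0$ proves Theorem 5. ∎
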